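\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Rev}{\mathrm{Rev}}

\title{The Price of Diffusion in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how much welfare a seller of many items can secure when buyers hear of the sale only through other buyers. For arbitrary valuations on networks of depth $D$, the best approximation ratio of an incentive compatible, individually rational and weakly budget balanced randomized mechanism is exactly $D$. In the worst case, nothing improves on running the Vickrey-Clarke-Groves (VCG) auction on one random layer of the network. If the seller tolerates a deficit of $w-1$ times the welfare, the best ratio is $\Theta(\lceil D/w\rceil)$. The loss is also at least polynomial in the size of a market with $n$ buyers and $m$ items, even for single-minded buyers on a tree. Complementarity is what makes the loss polynomial: we give a mechanism with the same three properties whose ratio is $O(\log(mn))$ for subadditive valuations on every network. It needs no prior and no bound on the values.
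\end{abstract}

\section{Introduction}
A seller in a social network reaches most of her potential buyers only if their competitors tell them about the sale. Li, Hao, Zhao and Zhou \cite{LHZZ17} turned this observation into a mechanism design problem. They showed that VCG makes buyers spread the news but may run a large deficit, gave a single-item mechanism with no deficit, and named multiple items, combinatorial valuations and the role of network structure as open directions. It is now known that full efficiency conflicts with budget balance \cite{LHZ20}, and that deterministic mechanisms cannot even approximate it \cite{LHGZ22}. The natural question is therefore how much welfare a randomized mechanism can keep.

Several incentive compatible mechanisms are available for identical units \cite{LLZ23,FZLKX23}, for single-minded buyers \cite{GHLXK25} and for general valuations \cite{FZLK24,LLCZ24}. Where they have welfare guarantees, the benchmark is a part of the market, such as the seller's neighbors or the buyers whom the mechanism explores. The closest work on the whole market is by Zhang et al.\ \cite{ZLCHW26}. For one item with values in $[0,1]$, they obtain expected welfare at least $\OPT^2/2$, and they extend the approach to identical units. To our knowledge, the best multiplicative guarantee has not been determined for combinatorial diffusion auctions.

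The difficulty is that a buyer can always keep the deal she would get by inviting nobody. When her invitations bring in better buyers, the mechanism must honor that deal or pay her to give it up. Such payments can be financed by sales anywhere else in the network, so a lower bound has to account for every possible cross-subsidy. We obtain the following results.
\begin{itemize}
\item On networks of depth $D$, the optimal ratio without a deficit is exactly $D$. With a deficit of up to $w-1$ times the welfare it is $\Theta(\lceil D/w\rceil)$. Thus a constant ratio requires a relative deficit of the same order as that of VCG (Theorem~\ref{thm:depth}).
\item With $n$ buyers and $m$ items, every mechanism without a deficit has ratio $\Omega(t/\log^2 t)$, where $t=\min\{n^{1/5},m^{1/6}\}$ (Theorem~\ref{thm:poly}).
\item One mechanism without a deficit has ratio $O(\log(mn))$ for subadditive valuations and $O(\sqrt m\log(mn))$ for arbitrary valuations, whatever the network (Theorems~\ref{thm:ic} and~\ref{thm:plm}).
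\end{itemize}

Some ingredients are borrowed. Ordering buyers by distance appears in \cite{KBTTY20}, competition within layers in \cite{LLZ23}, and a lottery over layers in \cite{JZLK23}. The upper bound $\lceil D/w\rceil$ is a simple combination of these ideas with VCG; the new result is its optimality. The lower bounds use Myerson's envelope argument \cite{Mye81}, and treat an inviter much like the owner in bilateral trade \cite{MS83}. Our analysis of a uniform posted price follows \cite{DNS06,Dob07,BBM08}. Rewards for diffusion critical nodes come from \cite{LHZZ17}, and a lottery among successive record bidders appears in \cite{ZLCHW26}.

Section~2 gives the model and Section~3 analyzes VCG on layers. Section~4 builds a family of random networks, from which Sections~5 and~6 derive the lower bounds. Section~7 presents the new mechanism, and Section~8 concludes.

\section{The Model}
A seller $s$ owns a set $M$ of $m$ items, and $N=\{1,\dots,n\}$ is the set of potential buyers. Buyer $i$ has a private set of neighbors $r_i$ and a private monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. She is \emph{subadditive} if $v_i(S\cup S')\le v_i(S)+v_i(S')$ for all $S,S'$. She is \emph{single-minded}, with bundle $S$ and value $z\geq 0$, if she values supersets of $S$ at $z$ and all other sets at zero.

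An action of $i$ consists of a reported valuation $v_i'$ and a set $r_i'\subseteq r_i$ of invited neighbors. The seller invites all her neighbors. The \emph{participants} are the buyers joined to $s$ by a chain of invitations. A participant's \emph{distance} is the length of a shortest such chain, and the \emph{depth} of the network is the largest distance.

\begin{defn}
A \emph{mechanism} maps the participants' actions, measurably, to a lottery over allocations of disjoint bundles to participants and to an expected payment $p_i\in\mathbb R$ for each participant. Other buyers receive and pay nothing. The \emph{utility} $u_i$ of buyer $i$ is her expected value minus $p_i$.
\end{defn}

\begin{defn}
A mechanism is \emph{individually rational} (IR) if a buyer who reports her true valuation always has nonnegative utility. It is \emph{incentive compatible} (IC) if the action $(v_i,r_i)$ maximizes $u_i$, whatever the others would do when invited.
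\end{defn}

Staying out yields zero, so IR covers that deviation. We evaluate mechanisms at truthful actions and drop the primes when no deviation is being discussed. Let $\SW$ be the expected total value of the allocation, and let $\Rev=\sum_i p_i$. For a set $W$ of buyers, $\OPT(W)$ is the largest total value of an allocation to $W$. We write $\OPT$ when $W$ is the set of all participants.

\begin{defn}
For an integer $w\ge1$, a mechanism is \emph{$w$-balanced} if it always satisfies $\Rev\ge-(w-1)\SW$, or equivalently $\sum_iu_i\le w\,\SW$. A $1$-balanced mechanism is \emph{weakly budget balanced} (WBB). A mechanism has \emph{ratio} $\alpha$ on a class of instances if $\alpha\,\SW\ge\OPT$ throughout the class.
\end{defn}

Requiring IR and WBB only in expectation makes the lower bounds stronger and costs nothing in the upper bounds. Indeed, a buyer with $p_i>0$ can be charged in proportion to her reported value for the realized bundle, and a buyer with $p_i<0$ can be paid in proportion to the total then collected. Expected payments do not change, and both properties hold in every outcome.

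As in \cite{LHZZ17}, $i$ is a \emph{diffusion critical node} of $j$ if every chain of invitations from $s$ to $j$ passes through $i$. The set $d_i$ contains $i$ and all participants for whom $i$ is critical. If $j\in d_i$ then $d_j\subseteq d_i$, and distinct $i,j$ cannot satisfy both $j\in d_i$ and $i\in d_j$.

\section{VCG on Layers}
We begin with the mechanism that will turn out to be optimal. It applies VCG \cite{Vic61,Cla71,Gro73} to a few consecutive layers and ignores all other bids.

\begin{defn}[\textbf{Layered VCG}]
Given $D$ and $w$, draw $\ell$ uniformly from $\{1,\dots,\lceil D/w\rceil\}$. Let $W$ be the set of participants with distance in $((\ell-1)w,\ell w]$, and implement an optimal allocation $(O_j)_{j\in W}$ for $W$. For $i\in W$, let $W^{-i}$ be the set of other buyers who would be in $W$ if $i$ invited nobody. Charge $i$
\[
\OPT(W^{-i})-\sum_{j\in W\setminus\{i\}}v_j(O_j).
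\]
Buyers outside $W$ receive and pay nothing.
\end{defn}

\begin{prop}\label{prop:vcg}
Layered VCG is IR, IC and $w$-balanced. It has ratio $\lceil D/w\rceil$ on networks of depth at most $D$.
\end{prop}
\begin{proof}
Fix $\ell$. A buyer cannot affect her own distance, so we need only consider $i\in W$. Her invitations affect only buyers who are farther from the seller than she is, and more invitations can only bring them closer. Hence $W$ grows with $r_i'$, while $W^{-i}\subseteq W$ does not depend on her action. Her utility is the welfare of the chosen allocation, computed with her true valuation, minus $\OPT(W^{-i})$. A truthful valuation maximizes this quantity and makes it $\OPT(W)-\OPT(W^{-i})\geq 0$, which is largest for $r_i'=r_i$. This gives IR and IC.

Moreover, $u_i\le\sum_{j\in W\setminus W^{-i}}v_j(O_j)$. If $j\in W\setminus W^{-i}$, then $i$ lies on every shortest chain to $j$, and such a chain has at most $w$ members in $W$. Therefore $\sum_iu_i\le w\,\OPT(W)$. Finally, the values $\OPT(W)$ for the different $\ell$ add up to at least $\OPT$.
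\end{proof}

\section{Random Referral Trees}
Both lower bounds use the following random instance. Its parameters are integers $B\ge2$ and $b\ge1$, a height $H\in\{1,2,\dots\}\cup\{\infty\}$, and numbers $\varepsilon\in(0,1)$, $\varphi\in\{\frac12,1\}$ and $\gamma>1$. Put $\mu=\gamma/(\gamma-1)$.

\begin{defn}[\textbf{Random referral tree}]
Take the complete $B$-ary tree with $H$ levels, the root being at level $1$. Every node $e$ makes three draws, all independent:
\begin{itemize}
\item a number $X_e\ge1$ with $\Pr[X_e>x]=x^{-\gamma}$ for $x\geq1$, so that $\E X_e=\mu$;
\item a uniform position $I_e\in\{1,\dots,b\}$;
\item a \emph{status}, which is \emph{terminal}, \emph{blocking} or \emph{idle} with probabilities $1-\varepsilon$, $\varepsilon\varphi$ and $\varepsilon(1-\varphi)$. Nodes at level $H$ are always terminal.
\end{itemize}
Node $e$ has the value $z_e=\sigma_eX_e$, where $\sigma_e>0$ is a function of the numbers $X_f$ of its strict ancestors. It also has a bundle $S_e$. The bundles of two distinct nodes intersect exactly when one node is an ancestor of the other.

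A node is \emph{present} if none of its strict ancestors is terminal. Each present node becomes a path of buyers: $I_e$ buyers if it is terminal, and $b$ buyers otherwise. The last buyer on a nonterminal path is adjacent to the first buyer of each child. The seller is adjacent to the first buyer of the root. On a terminal or blocking path, the buyer in position $I_e$ is the \emph{bidder of $e$}, and is single-minded with bundle $S_e$ and value $z_e$. All other buyers have the zero valuation.
\end{defn}

Intuitively, a blocking bidder who invites no one new looks exactly like a terminal bidder, so she must be treated at least as well. Serving her excludes everyone below her. Paying her instead is expensive, since each of the $b$ buyers on an idle path could claim a similar payment.

Edges may be read as directed away from the seller or as undirected. In the latter case, a buyer who invites no one new reports only the neighbor who invited her.

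For now let $H$ be finite, and reserve $b$ buyer identities for each node. Fix an IR and IC mechanism. Let $u_e$ be the utility of the bidder of $e$, and $x_e$ the probability that she receives all of $S_e$. From here on, ``$e$ is terminal'' and ``$e$ is blocking'' include that $e$ is present. Define
\[
A=\E\sum_{e\text{ terminal}}z_ex_e,\qquad
C=\E\sum_{e\text{ blocking}}z_ex_e,\qquad
U=\E\sum_{i}u_i ,
\]
so that $\E\,\SW=A+C$. Let $A^-$ be the part of $A$ that comes from levels smaller than $H$. The first lemma says that terminal bidders keep a share of the value they receive.

\begin{lemma}\label{lem:rent}
For every node $e$, $\ \E[\one\{e\text{ terminal}\}\,u_e]\ge\frac1\gamma\,\E[\one\{e\text{ terminal}\}\,z_ex_e]$.
\end{lemma}
\begin{proof}
Fix all draws except $X_e$, with $e$ terminal. No descendant of $e$ is present, so $X_e$ affects only the value $z=z_e$ of this bidder. IC gives $u_e(z)-u_e(z')\ge(z-z')x_e(z')$ for all $z,z'$. Hence $u_e(z)=u_e(\sigma_e)+\int_{\sigma_e}^zx_e(y)\,dy$, and $u_e(\sigma_e)\ge0$ by IR. Since $z$ has density $\gamma\sigma_e^\gamma z^{-\gamma-1}$ on $[\sigma_e,\infty)$,
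\[
\E\,u_e(z)\ge\int_{\sigma_e}^\infty x_e(y)\,(\sigma_e/y)^{\gamma}\,dy=\frac1\gamma\,\E[z\,x_e(z)].\qedhere
\]
\end{proof}

For a present node $e$, let $\hat u_e$ be the utility of its bidder when the status of $e$ is changed to terminal and all other draws are kept. The second lemma passes the share of terminal bidders on to blocking bidders.

\begin{lemma}\label{lem:cut}
If $e$ is blocking, then $u_e\ge\hat u_e$. Moreover, if the level of $e$ is smaller than $H$ and $g_e\ge0$ is a function of the draws of its strict descendants, then
\begin{equation}\label{eq:cut}
\E[\one\{e\text{ blocking}\}\,g_e\hat u_e]\ \ge\ \frac{\varepsilon\varphi\,\E g_e}{(1-\varepsilon)\gamma}\;\E[\one\{e\text{ terminal}\}\,z_ex_e].
\end{equation}
\end{lemma}
\begin{proof}
If a blocking bidder invites no one new, the mechanism sees exactly the truthful actions of the instance in which $e$ is terminal. So IC gives the first claim.

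The status of $e$, the variable $g_e$ and the variable $\one\{e\text{ present}\}\hat u_e$ are independent. Let $y$ be the mean of the last one. The left side of \eqref{eq:cut} equals $\varepsilon\varphi\,y\,\E g_e$, and $\E[\one\{e\text{ terminal}\}u_e]=(1-\varepsilon)y$. Now apply Lemma~\ref{lem:rent}.
\end{proof}

The third lemma limits the money that blocking bidders can receive.

\begin{lemma}\label{lem:cash}
If $\varphi=\frac12$, then $\ \E\sum_{e\text{ blocking}}(u_e-z_ex_e)^+\le U/b$.
\end{lemma}
\begin{proof}
Let $e$ be present, and fix all draws except its status and $I_e$. The instance in which $e$ is idle does not depend on $I_e$. Let $u^1,\dots,u^b\ge0$ be the utilities of the buyers on its path in that instance. Buyer $j$ on this path could report the bundle $S_e$ and the value $z_e$. This produces the instance in which $e$ is blocking and $I_e=j$, where she is paid $u_e-z_ex_e$. By IC, $(u_e-z_ex_e)^+\le u^j$. Average over $j$, use that blocking and idle are equally likely, and sum over $e$.
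\end{proof}

\section{The Price of Depth}
We now choose the values so that all levels matter equally. Let $H$ be finite. The items are the nodes at level $H$, and $S_e$ consists of those in the subtree of $e$. Let $\sigma_e=1$ at the root, and let
\[
\sigma_c=\frac{z_e}{\varepsilon B\mu}\qquad\text{for every child $c$ of $e$.}
\]
By induction, the present nodes of each level have expected total value $\mu$. Terminal bidders want disjoint bundles, so
\begin{equation}\label{eq:opt}
\E\,\OPT\ge(1-\varepsilon)H\mu .
\end{equation}
Also $A+C\le H\mu<\infty$. For large $B$, serving a blocking bidder of value $z$ excludes a value of about $z/\varepsilon$ at the last level. The next lemma makes this precise.

\begin{lemma}\label{lem:pack}
Fix $H$, $\varepsilon$ and $\gamma$. There are numbers $\delta_B$, independent of the mechanism and tending to $0$ as $B\to\infty$, such that
\[
C/\varepsilon+(A-A^-)\le\mu+\delta_B .
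\]
\end{lemma}
\begin{proof}
Let $R_e$ be the total value of the present level-$H$ nodes in the subtree of $e$. If $f$ is present at level $H$, then $x_f+\sum_ex_e\le1$, where $e$ runs over the blocking ancestors of $f$, because all these bidders need item $f$. Multiplying by $z_f$, summing over $f$ and taking expectations gives
\begin{equation}\label{eq:pack}
\E\sum_{e\text{ blocking}}x_eR_e+(A-A^-)\le\mu .
\end{equation}

Put $Y_e=Y_e^*=1$ at level $H$. At other levels, let $Y_e^*$ be $0$ if the status drawn by $e$ is terminal and $1/\varepsilon$ otherwise, and let
\[
Y_e=Y_e^*\cdot\frac1B\sum_{c\text{ child of }e}\frac{X_c}{\mu}Y_c .
\]
Then $R_e=z_eY_e$ for present $e$. The pair $(Y_e,Y_e^*)$ is independent of $X_e$ and of all draws of the strict ancestors of $e$. Let $\eta_\ell=\E|Y_e-Y_e^*|$ for $e$ at level $\ell$. We have $\eta_H=0$, and since $\E Y_e^*=\E X_c/\mu=1$,
\[
\eta_\ell\le\eta_{\ell+1}+\E\Big|\frac1B\sum_c\frac{X_c}{\mu}Y_c^*-1\Big| .
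\]
The summands are i.i.d.\ with mean $1$, and their law does not depend on $B$. By the law of large numbers in $L^1$, every $\eta_\ell$ tends to $0$.

For blocking $e$ we have $z_ex_e/\varepsilon\le x_eR_e+z_e|Y_e-Y_e^*|$. So \eqref{eq:pack} gives the claim with $\delta_B=\mu\sum_\ell\eta_\ell$.
\end{proof}

Let $\alpha^*(D,w)$ be the infimum of the numbers $\alpha$ such that, for all $n$ and $m$, some IR, IC and $w$-balanced mechanism has ratio $\alpha$ on networks of depth at most $D$.

\begin{theorem}\label{thm:depth}
For every $D\ge1$, $\alpha^*(D,1)=D$. For all $D,w\ge1$,
\[
\max\Big\{1,\ \frac1{10}\Big\lfloor\frac D{8w}\Big\rfloor\Big\}\le\alpha^*(D,w)\le\Big\lceil\frac Dw\Big\rceil .
\]
The lower bounds hold for single-minded buyers on trees.
\end{theorem}
\begin{proof}
The upper bounds are Proposition~\ref{prop:vcg}. For the lower bounds, note that a mechanism of ratio $\alpha$ satisfies $\alpha(A+C)\ge\E\,\OPT$, and that the random network has depth at most $bH$.

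Case 1: no deficit. Take $b=1$, $\varphi=1$, $H=D$ and $\gamma=1+\varepsilon^2$. Add the utilities of terminal and blocking bidders, using Lemma~\ref{lem:rent} and Lemma~\ref{lem:cut} with $g_e=1$. With WBB this gives
\[
\frac{A+\varepsilon A^-}{\gamma}\le U\le A+C,
\qquad\text{so}\qquad
A^-\le\varepsilon A+\gamma C/\varepsilon .
\]
Add $A-A^-$ to both sides and apply Lemma~\ref{lem:pack} to get $(1-\varepsilon)A\le\gamma(\mu+\delta_B)$. The same lemma gives $C\le\varepsilon(\mu+\delta_B)$. By \eqref{eq:opt},
\[
\alpha\ge\frac{(1-\varepsilon)D}{\frac{1+\varepsilon^2}{1-\varepsilon}+\varepsilon}\cdot\frac{\mu}{\mu+\delta_B}.
\]
Letting $B\to\infty$ and then $\varepsilon\to0$ shows that $\alpha^*(D,1)\ge D$.

Case 2: general $w$. We may assume $D\ge8w$. Take $\varepsilon=\varphi=\frac12$, $\gamma=2$, $b=8w$ and $H=\lfloor D/b\rfloor$. By Lemmas~\ref{lem:cut} and~\ref{lem:cash}, and since $U\le w(A+C)$,
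\[
\frac{A^-}4\le\E\sum_{e\text{ blocking}}u_e\le C+\frac Ub\le C+\frac{A+C}8 .
\]
Hence $A+C\le5C+(A-A^-)+\frac12(A+C)$. Lemma~\ref{lem:pack} now yields
\[
A+C\le10C+2(A-A^-)\le5(\mu+\delta_B).
\]
Compare with $\E\,\OPT\ge H\mu/2$ and let $B\to\infty$ to get $\alpha^*(D,w)\ge H/10$.
\end{proof}

\section{A Polynomial Lower Bound}
The markets above are at least exponentially large in $H$. They leave open whether a ratio logarithmic in $n$ and $m$ is possible. To exclude this, we use a slightly subcritical tree, whose size is polynomial with high probability.

\begin{theorem}\label{thm:poly}
Let $t=\min\{n^{1/5},m^{1/6}\}$. If an IR, IC and WBB mechanism for $n$ buyers and $m$ items has ratio $\alpha$ for single-minded buyers on trees, then $\alpha=\Omega(t/\log^2t)$.
\end{theorem}
\begin{proof}
Let $L$ be a large integer. Use the random referral tree with $H=\infty$, all $\sigma_e=1$, and
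\[
B=L,\quad \varepsilon=\frac{L-1}{L^2},\quad \varphi=\frac12,\quad
T_0=\lceil36L^3\ln L\rceil,\quad \gamma=\log_2T_0,\quad b=\Big\lceil\frac{8\gamma T_0}L\Big\rceil .
\]
Then $\mu\le2$. Let $T$ be the number of present nodes. It depends only on the statuses, and $\E T=1/(1-\varepsilon B)=L$.

Step 1: the tree is small. Reveal the statuses of present nodes one at a time. If $T>j$, then at least $j/L$ of the first $j$ are nonterminal. This exceeds the binomial mean $j\varepsilon$ by the factor $1+\frac1{L-1}$, so the Chernoff bound gives $\Pr[T>j]\le\exp(-j/(3L^3))$. Summing the tail,
\begin{equation}\label{eq:tail}
\E[T^3\one\{T>T_0\}]=O(T_0^3L^{-12})\le\tfrac12
\end{equation}
for large $L$.

Step 2: a finite market. When $T\le T_0$, label the present nodes by a uniformly random injection $\pi$ into $[T_0]=\{1,\dots,T_0\}$. The $j$th buyer on the path of $e$ has identity $(\pi(e),j)$. The item set is $[T_0]^2$, and
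\[
S_e=\{(\pi(e),y):y\in[T_0]\}\ \cup\ \{(\pi(f),\pi(e)):f\text{ is a strict ancestor of }e\}.
\]
Two bundles meet exactly when one node is an ancestor of the other. We use $T_0b$ buyers and $T_0^2$ items. Define $x_e$ and all utilities by averaging over $\pi$ if $T\le T_0$, and set them to zero if $T>T_0$. Define $A$, $C$, $U$ and $\hat u_e$ from these quantities as before.

Lemmas~\ref{lem:rent} and~\ref{lem:cash} remain valid, since their proofs compare instances with the same present nodes and can be applied for each $\pi$. Inequality \eqref{eq:cut} also remains valid, since it uses only independence and Lemma~\ref{lem:rent}. Finally, $u_e\ge\hat u_e$ holds for blocking $e$ whenever $T\le T_0$. Indeed, removing the descendants of $e$ changes no remaining bundle, and the restriction of a uniform injection is uniform.

Step 3: what blocking bidders must get. Let $g_e$ be the number of strict descendants of $e$ that would be present if $e$ were present and nonterminal. Then $\E g_e=BL=L^2$. Summing \eqref{eq:cut} over all nodes gives
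\[
\E\sum_{e\text{ blocking}}g_e\hat u_e\ge\frac{L-1}{2\gamma}A .
\]
This sum has at most $T$ terms, each with $g_e\le T$. By IR and WBB, $\hat u_e$ is at most the total value of the present nodes, whose mean given the statuses is $\mu T$. By \eqref{eq:tail}, the event $T>T_0$ therefore contributes at most $1$. Hence
\begin{equation}\label{eq:lower}
\E\sum_{e\text{ blocking}}g_eu_e\ge\frac{L-1}{2\gamma}A-1 .
\end{equation}

Step 4: what they can get. Among the blocking ancestors of any node, at most one bidder is served in each allocation. So $\sum_{e\text{ blocking}}g_ex_e\le T$. Given statuses with $T\le T_0$, the largest value of a present node has mean at most $2+T_0\int_2^\infty y^{-\gamma}dy\le4$. Thus $\E\sum_{e\text{ blocking}}g_ez_ex_e\le4L$. Since $g_e\le T_0$ for blocking $e$ when $T\le T_0$, Lemma~\ref{lem:cash} gives
\begin{equation}\label{eq:upper}
\E\sum_{e\text{ blocking}}g_eu_e\le4L+\frac{T_0U}b .
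\end{equation}

Step 5: comparison. From \eqref{eq:lower}, \eqref{eq:upper} and the choice of $b$,
\[
A\le\frac{4\gamma}L\Big(5L+\frac{T_0U}b\Big)\le20\gamma+\frac U2 .
\]
We also have $C\le\mu\varepsilon\varphi L\le1$ and $U\le A+C\le\mu L<\infty$. It follows that $A+C\le40\gamma+2$.

On the other hand, at least half of the present nodes are terminal. Their bundles are disjoint and their values are at least $1$. By \eqref{eq:tail}, $\E[\OPT\cdot\one\{T\le T_0\}]\ge(L-1)/2$. Therefore
\[
\alpha\ge\frac{L-1}{80\gamma+4}=\Omega(L/\log L).
\]
The market has $O(L^5\log^3L)$ buyers and $O(L^6\log^2L)$ items. For large $t$ and $L=\lfloor t/\ln t\rfloor$, these numbers are at most $n$ and $m$. Leave the other buyers disconnected and the other items unwanted.
\end{proof}

\section{Price Ladder Mechanism}
We now show that the polynomial loss disappears without complements. Posting a price to buyers in order of distance is IC, but the right price depends on bids that lie farther out. A lottery over prices can cover only a few scales, and a buyer who was offered low prices must not lose by revealing that the relevant scale is higher. Our mechanism buys her out, and does so only when the highest bids generate enough revenue to pay for it.

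Let $K=2^k$ be the least power of two with $K\ge16mn$. Put $\kappa=1/(34k)$ and $q=(4k+3)\kappa$. Order the participants by distance and then by index, and let $V_i=v_i(M)$. A \emph{highest bidder} in a set maximizes $V_i$, with ties broken by index. Let $t_i$ be the highest bidder among the participants other than $i$. Define
\[
P_i=\max_{j\text{ before }i}V_j,\qquad
Q_i=\max_{j\notin d_i}V_j,\qquad
\lambda_i=\frac1{K^2}\max_{j\notin d_{t_i}\cup\{i\}}V_j .
\]
Here $j$ ranges over participants, empty maxima are zero, and $\lambda_i=0$ if $i$ is the only participant. No buyer before $i$ belongs to $d_i$, so $P_i\le Q_i$.

\begin{defn}[\textbf{Price Ladder Mechanism} (PLM)]
For each price $p\in\{2^j:j\in\mathbb Z\}$, consider two simulated \emph{runs}. Both \emph{admit} the buyers with $p\le KP_i$ and visit them in order. In the \emph{item run}, each takes a favorite set of the remaining items at $p$ per item, with a fixed tie-breaking rule. In the \emph{bundle run}, the first with $V_i>p$ takes $M$ at price $p$.
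\begin{enumerate}
\item If $Q_i>\lambda_i$, buyer $i$ is \emph{active}. She is \emph{eligible} for the runs with $Q_i/K\le p\le KP_i$. She also has a personal offer of $M$ at price $2Q_i$, with weight $\kappa$.
\item If $Q_i\le\lambda_i$, buyer $i$ is \emph{bought out}. She is eligible for no run. She receives $q(\lambda_i-Q_i/K)$ in cash, and has a personal offer of $M$ at price $\lambda_i$, with weight $q$.
\end{enumerate}
A personal offer is accepted if $V_i$ exceeds its price. Every run with an eligible buyer has weight $\kappa$. The mechanism selects at most one such run or accepted offer, each with probability equal to its weight. A selected offer is carried out. In a selected run, the purchases of the eligible buyers are carried out. Cash is paid in every outcome.
\end{defn}

For example, take a line of $n\ge3$ buyers with $V_i=K^{3i}$. Each of them would be the highest bidder by far if she invited nobody. Under PLM, buyers $1,\dots,n-2$ are bought out with $\lambda_i=K^{3n-5}$ and decline their offers. The last two buyers are active and accept theirs. The expected payment $2\kappa K^{3n-3}$ for the last offer covers all the cash.

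In the analysis, $t$ denotes the highest bidder, $V=V_t$ and $Q=Q_t$. Let $h$ be the highest bidder outside $d_t$, if there is one. The definitions give
\begin{equation}\label{eq:lambda}
\lambda_i=Q/K^2\ \text{ for } i\notin\{t,h\},\qquad \lambda_h\le Q/K^2,\qquad \lambda_t\le V/K^2 .
\end{equation}
If $V=0$, nothing is sold or paid, so we assume $V>0$ when bounding weights, revenue and welfare. We first check that the lottery exists.

\begin{lemma}\label{lem:feasible}
The weights in PLM sum to at most $1$.
\end{lemma}
\begin{proof}
If $t\notin d_i$ then $Q_i=V$. If $t\in d_i$ then $d_t\subseteq d_i$, so $Q_i\le Q$. By \eqref{eq:lambda}, every active $i\ne h$ has $Q_i\in(Q/K^2,Q]\cup\{V\}$. A buyer is eligible only at prices in $[Q_i/K,KQ_i]$. Thus buyers with $Q_i\in(Q/K^2,Q]$ use at most $4k+1$ prices, those with $Q_i=V$ at most $2k+1$, and $h$ at most $2k+1$. This gives at most $16k+6$ runs.

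Suppose two active buyers $i,j$ accept their offers, and name them so that $i\notin d_j$. Then $Q_j\ge V_i>2Q_i$. An active buyer with $Q_i=V$ does not accept. So at most $2k$ active buyers other than $h$ accept.

Suppose two bought-out buyers $i,j\notin\{t,h\}$ accept, again with $i\notin d_j$. Then $Q_j\ge V_i>\lambda_i=\lambda_j$, contradicting that $j$ is bought out. So at most three bought-out buyers accept.

The total weight is at most $\kappa(16k+6)+\kappa(2k+1)+3q=\kappa(30k+16)\le1$, since $k\ge4$.
\end{proof}

The next lemma isolates the only way in which invitations affect the inviter.

\begin{lemma}\label{lem:mono}
The numbers $P_i$ and $Q_i$, and the items available to $i$ in each run, do not depend on her action. The number $\lambda_i$ does not depend on $v_i'$ and is nondecreasing in $r_i'$.
\end{lemma}
\begin{proof}
Buyer $i$ affects neither the buyers before her and their order, nor the set of buyers reachable without her. Admission to a run and purchases in it depend only on a buyer and her predecessors. This proves the first claim. By definition, $\lambda_i$ does not involve $v_i'$.

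Now enlarge $r_i'$. If there was no other participant before, then $\lambda_i$ was zero. If $t_i$ stays the same, the set of buyers reachable without $t_i$ can only grow. Otherwise the new $t_i$ was not a participant before, so the old $t_i$ is reachable without her. The new value of $K^2\lambda_i$ is then at least the bid of the old $t_i$, which is at least the old value of $K^2\lambda_i$.
\end{proof}

\begin{theorem}\label{thm:ic}
PLM is IR and IC for arbitrary valuations and networks.
\end{theorem}
\begin{proof}
Fix $r_i'$. By Lemma~\ref{lem:mono}, the cash of buyer $i$, her options, their prices and their probabilities are all independent of $v_i'$. A truthful valuation makes the best choice in every run and every offer. It is therefore optimal and gives nonnegative utility.

Now let her report $v_i$ and enlarge $r_i'$. Since $Q_i$ is fixed and $\lambda_i$ cannot fall, there are three cases.

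Case 1. She stays active. Her utility does not change.

Case 2. She stays bought out. Her utility is $q(\max\{V_i,\lambda_i\}-Q_i/K)$, which is nondecreasing in $\lambda_i$.

Case 3. She changes from active to bought out. Since $P_i\le Q_i$, she was eligible for at most $2(2k+1)$ runs, and she had one personal offer. In each of them a nonempty bundle cost at least $Q_i/K$. Her utility was therefore at most $q(V_i-Q_i/K)^+$. It is now $q(\max\{V_i,\lambda_i\}-Q_i/K)$ with $\lambda_i\ge Q_i$, which is no smaller.
\end{proof}

It remains to bound revenue and welfare. Let $J$ be the set of powers of two in $(V/K,V]$.

\begin{lemma}\label{lem:budget}
Every buyer admitted to a run with price in $J$ is eligible for it. Moreover, $\Rev\ge0$ and $\SW\ge\kappa V/4$.
\end{lemma}
\begin{proof}
If $i$ is admitted at $p\in J$, then $Q_i\ge P_i\ge p/K>V/K^2\ge\lambda_i$ and $p>V/K\ge Q_i/K$. So she is active and eligible.

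By \eqref{eq:lambda}, the cash paid to buyers other than $t$ totals at most $nqQ/K^2$. Because $K\ge16n$ and $4k+3\le4K$, this is at most $\min\{qQ/K,\ \kappa Q/4\}$. We show that it is covered.

Case 1. Buyer $t$ is bought out. She accepts because $V>\lambda_t$. Her expected payment net of her own cash is $qQ/K$, and $\SW\ge qV$.

Case 2. Buyer $t$ is active and $V>2Q$. She accepts her offer, which brings in $2\kappa Q$, and $\SW\ge\kappa V$.

Case 3. Buyer $t$ is active and $V\le2Q$. Take the power of two $p\in[V/4,V/2)$, which lies in $J$. Both $t$ and $h$ bid at least $V/2$, so the later of them is admitted to the bundle run at $p$ and is willing to buy. Hence some eligible buyer buys in that run. This brings in $\kappa p\ge\kappa Q/4$, and $\SW\ge\kappa V/4$.
\end{proof}

\begin{theorem}\label{thm:plm}
PLM is WBB. On every network, it has ratio $14/\kappa=O(\log(2mn))$ for subadditive valuations, and ratio $(12+8\sqrt m)/\kappa=O(\sqrt m\log(2mn))$ for arbitrary valuations.
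\end{theorem}
\begin{proof}
Let $F(p)$ be the welfare of the item run at price $p$, which is its revenue plus its buyers' utilities. Let $F=\sum_{p\in J}F(p)$. Lemma~\ref{lem:budget} gives WBB, $F\le\SW/\kappa$ and $V\le4\SW/\kappa$.

Fix an optimal allocation $(O_i)$. Let $f$ be the first buyer with $V_f\ge V/K$, and let $G$ be the set of buyers after $f$. All members of $G$ are admitted at every price in $J$. The other buyers contribute at most $V+nV/K$ to $\OPT$, so $\sum_{i\in G}v_i(O_i)\ge\OPT-2V$.

Suppose first that valuations are subadditive. For $i\in G$ let $\psi_i(y)=\max_{S\subseteq O_i}(v_i(S)-y|S|)$. Fix $p\in J$, and let $S_i$ attain $\psi_i(2p)$. For every $Z\subseteq S_i$,
\[
v_i(Z)\ge v_i(S_i)-v_i(S_i\setminus Z)\ge2p|Z| .
\]
Take for $Z$ the items of $S_i$ left unsold at the end of the run. They were available to $i$, so her utility is at least $p|Z|$. Each other item of $S_i$ brings in $p$. Since the sets $S_i$ are disjoint and $\psi_i(4p)\ge\psi_i(2p)-2p|S_i|$,
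\[
F(p)\ge p\sum_{i\in G}|S_i|\ge\frac12\sum_{i\in G}\big(\psi_i(2p)-\psi_i(4p)\big).
\]
The sum over $J$ telescopes. The smallest price in $J$ is at most $2V/K$, and $\psi_i(4p)=0$ at the largest. Hence
\[
2F\ge\sum_{i\in G}v_i(O_i)-\frac{4mV}K\ge\OPT-3V,
\]
and $\OPT\le14\,\SW/\kappa$.

Now let valuations be arbitrary. Discard the members of $G$ with $|O_i|>\sqrt m$, who contribute at most $\sqrt m\,V$. Discard also those with $v_i(O_i)<4\sqrt m\,V/K$, who contribute at most $V$. Assign each remaining buyer the power of two $p$ with
\[
\frac{v_i(O_i)}{4\sqrt m}<p\le\frac{v_i(O_i)}{2\sqrt m},
\]
which lies in $J$. In the item run at this price, either an item of $O_i$ is sold and brings in $p$, or all of $O_i$ is available to $i$ and her utility is at least $v_i(O_i)/2$. These contributions are distinct for distinct buyers. So $4\sqrt m\,F\ge\OPT-(3+\sqrt m)V$, and $\OPT\le(12+8\sqrt m)\SW/\kappa$.
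\end{proof}

Only the $O(k)$ runs with an eligible buyer have to be simulated. PLM therefore runs in polynomial time, using $n$ value queries and $O(nk)$ demand queries.

\section{Conclusions and Future Work}
We determined the worst-case cost of relying on buyers to advertise a combinatorial auction. Without a deficit, the welfare falls by a factor equal to the depth of the network, and an allowed deficit reduces this factor only proportionally. In terms of market size, the loss is polynomial with complements and at most logarithmic without them.

The bounds in terms of depth are tight, but those in terms of market size are not. When $n$ is a sufficiently large polynomial in $m$, the exponent of $m$ lies between $1/6$ and $1/2$. We also do not know whether subadditive valuations admit a ratio polylogarithmic in the depth alone, or how the guarantees change when buyers can create false identities.

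\end{document}
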